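# A short proof of the classification of Leonard trios of $q$-Racah type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crampé, Groenevelt, Labriet, Morey, Vinet and Wagenaar classified the irreducible Leonard trios of $q$-Racah type and showed that their overlap coefficients are Wilson's biorthogonal rational functions. Their proof tests 24 cases by computer and quotes the recurrence relation of the ${}_{10}\phi_9$ series. We give a proof by hand. The classification comes from factoring one quartic, and the ${}_{10}\phi_9$ appears term by term in Parseval's identity.

## 1. Known results and what is new

Wilson [W] introduced his biorthogonal rational functions in 1991. Their recurrences and generalized eigenvalue problems are treated in [GM, Zh], and Rosengren [Ro] gave an elementary construction.

The main result of [C+, §5] has two parts, stated below as Theorems A and B.

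* **Classification.** For generic parameters there is exactly one family of nondegenerate irreducible Leonard trios of $q$-Racah type. The proof in [C+] writes two Heun relations as six entrywise equations with ten unknown constants. It reduces these to 24 cases, which are tested with mathematical software.
* **Identification.** The overlap coefficients are Wilson's functions, which are therefore sums of products of two $q$-Racah polynomials. The proof computes the recurrence and difference equations of the overlaps and matches them with the known equations for the ${}_{10}\phi_9$.

Later papers treat a trio of Hahn type [CLMV] and express rational ${}_4\phi_3$ functions through Askey–Wilson polynomials [CG]. I know of no other proof of the result of [C+].

The new contribution here is the proof, which has two ingredients.

1. We encode a tridiagonal matrix, *including its diagonal*, by one function, its symbol. The trio axioms become two scalar equations, (11) below, which are solved by unique factorization.
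2. We expand the two families of $q$-Racah polynomials in a third. Parseval's identity then gives the defining series of Wilson's function. No property of the ${}_{10}\phi_9$ is used, and its recurrence becomes a consequence.

The only results quoted are the textbook facts (2), (4) and (5) on $q$-Racah polynomials, all of which [C+] also uses. The use of Heun operators and the first identity in (14) come from [C+]. Lemma 2 is due to Nomura and Terwilliger [NT], and formula (17) to Askey and Wilson [AW]. Both are proved here.

## 2. Statement

### The $q$-Racah polynomials

Write $(y)_k=\prod_{j<k}(1-yq^j)$ and $(y_1,\dots,y_r)_k=\prod_l(y_l)_k$. Fix $N\ge1$ and nonzero complex numbers $q,a,c,d$, and put
$$b=q^{-N}/a,\qquad e=q/d,\qquad z_i=aq^i\quad(0\le i\le N).$$
The parameters are *generic*: $q$ is not a root of unity, and none of $a^2,c^2,d^2,ac,a/c,ad,a/d,cd,c/d$ lies in $q^{\mathbb Z}$. Only finitely many of these conditions are used. The assumption is unchanged by $c\leftrightarrow d$ and by $d\leftrightarrow e$.

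For any $t\neq0$ put
$$X(z)=z+z^{-1}-t-t^{-1},\qquad K(z)=\frac{(1-az)(1-bz)}{(1-z^2)(1-qz^2)},\qquad p(z)=(1-cz)(1-dz).$$
On $\mathbb C^{N+1}$ let $Z=\operatorname{diag}X(z_i)$, and define the tridiagonal matrix $L_{c,d}$ by
$$(L_{c,d}\,y)_i=(Kp)(z_i)\,(y_{i+1}-y_i)+(Kp)(1/z_i)\,(y_{i-1}-y_i)+(1+abcd/q)\,y_i.\tag{1}$$
Let $P_n^d$ be the vector of values at $z_0,\dots,z_N$ of the $q$-Racah polynomial
$$\sum_{j=0}^n\frac{(q^{-n},abcdq^{n-1})_j}{(ad)_j}\cdot\frac{(az,a/z)_j\,q^j}{(q,ab,ac)_j}.$$
Its difference equation and recurrence [KLS, §§14.1–14.2] are
$$L_{c,d}P_n^d=\lambda_n^dP_n^d,\qquad ZP_n^d=r_n^+P_{n+1}^d+r_n^0P_n^d+r_n^-P_{n-1}^d.\tag{2}$$
Here $\lambda_n^d=q^{-n}+abcdq^{n-1}$, $\;r_n^0=X(a)-r_n^+-r_n^-$, and
$$r_n^+=\frac{(abq^n,acq^n,adq^n,abcdq^{n-1})_1}{a\,(abcdq^{2n-1})_2},\qquad r_n^-=\frac{a\,(q^n,bcq^{n-1},bdq^{n-1},cdq^{n-1})_1}{(abcdq^{2n-2})_2}.$$
By continuity, $\lambda_0^d,\dots,\lambda_N^d$ are the eigenvalues of $L_{c,d}$ for every $d$.

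To state orthogonality, let
$$\omega_k(A;B,C,D)=\frac{1-Aq^{2k}}{1-A}\,\frac{(A,B,C,D)_k}{(q,Aq/B,Aq/C,Aq/D)_k}\Big(\frac{Aq}{BCD}\Big)^k,\tag{3}$$
$$\Omega_i^d=\omega_i(a^2;ab,ac,ad),\qquad \widehat\Omega_n^d=\omega_n(abcd/q;ab,ac,ad),\qquad M^d=\sum_i\Omega_i^d.$$
With the bilinear form $\langle y,y'\rangle_d=\sum_i\Omega_i^dy_iy_i'$, we have
$$\langle P_k^d,P_n^d\rangle_d=\delta_{kn}\,M^d/\widehat\Omega_n^d.\tag{4}$$
The total mass of a $q$-Racah weight is given by Rogers' sum [GR, (II.21)]:
$$\sum_{k=0}^n\omega_k(A;B,C,q^{-n})=\frac{(Aq,Aq/BC)_n}{(Aq/B,Aq/C)_n}.\tag{5}$$

### Trios

A tridiagonal matrix is *irreducible* if all its subdiagonal and superdiagonal entries are nonzero. Two operators form a *Leonard pair* if each is irreducible tridiagonal in some eigenbasis of the other. Call such an eigenbasis *standard*. By (2), $(L_{c,d},Z)$ is a Leonard pair.

As in [C+, §5.1], consider
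$$V=L_{c,d},\qquad \widetilde V=G\,L_{\tilde c,\tilde d}\,G^{-1},\qquad G=\operatorname{diag}(G_i),\quad G_0=1.\tag{6}$$
Here $t,\tilde c,\tilde d,G_i$ are arbitrary nonzero numbers such that $\widetilde V$ is irreducible and $(\widetilde V,Z)$ is a Leonard pair. The triple $(V,\widetilde V,Z)$ is an *irreducible Leonard trio of $q$-Racah type*, or *trio* for short, if

* $\widetilde VZ$ is tridiagonal in a standard eigenbasis of $V$, and
* $ZV$ is tridiagonal in a standard eigenbasis of $\widetilde V$.

The nondegeneracy conditions of [C+] are the following, for $0\le n,x<N$.

* **(ND)** In the basis $(P_n^d)$, no ratio $(\widetilde VZ)_{n+1,n}/Z_{n+1,n}$ is an eigenvalue of $\widetilde V$.
* **(ND′)** In the eigenbasis of $\widetilde V$, no ratio $(ZV)_{x,x+1}/Z_{x,x+1}$ is an eigenvalue of $V$.

**Theorem A.** *If $(at,aq/t)_N\ne0$, then*
$$\tilde c=c,\qquad \tilde d=e,\qquad G_i=\Big(\frac te\Big)^i\frac{(aq/t,ae)_i}{(at,ad)_i}\tag{7}$$
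*defines a trio. It satisfies (ND) and (ND′) for all but finitely many $t$.*

*Conversely, for $N\ge3$, every trio satisfying (ND) is given by (7), up to a scalar factor in $\widetilde V$ and the relabellings $c\leftrightarrow d$ and $t\leftrightarrow1/t$.*

In [C+] the range of $N$ is not specified, and equations between matrix entries are taken to be identities in $q^i$. We use $N\ge3$ only to justify that step. If it is assumed instead, the grid can be enlarged at will and the proof covers every $N$. Some restriction is needed, since for $N=1$ every matrix is tridiagonal. The converse does not need (ND′).

Wilson's function is the terminating very-well-poised series
$$W_n^t(x)=\sum_{k}\frac{1-Aq^{2k}}{1-A}\,\frac{(A)_k}{(q)_k}\,q^k\prod_{y}\frac{(y)_k}{(Aq/y)_k},\qquad A=abct/q,$$
where $y$ runs over $q^{-n},\ abcdq^{n-1},\ q^{-x},\ abceq^{x-1},\ at,\ bt,\ ct$. Put
$$\rho_n(d,t)=\frac{(abct,ad)_n}{(bc,d/t)_n\,(at)^n}.$$

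**Theorem B.** *The following hold as identities of rational functions of $t$, for $0\le n,x\le N$.*

*(i) Summation formula:*
$$W_n^t(x)=\frac{\rho_n(d,t)\,\rho_x(e,t)}{M^t}\,\langle P_n^d,P_x^e\rangle_t.\tag{8}$$

*(ii) For the trio (7), define the overlaps of the two eigenbases by $P_n^d=\sum_xw_n(x)\,GP_x^e$ and $GP_x^e=\sum_n\widetilde w_n(x)P_n^d$. Then*
$$w_n(x)=\frac{M^t\,\widehat\Omega_x^e\;W_n^t(x)}{M^e\,\rho_n(d,t)\rho_x(e,t)},\qquad 
\widetilde w_n(x)=\frac{M^{q/t}\,\widehat\Omega_n^d\;W_n^{q/t}(x)}{M^d\,\rho_n(d,q/t)\rho_x(e,q/t)}.\tag{9}$$
*They are biorthogonal: $\sum_xw_k(x)\widetilde w_n(x)=\delta_{kn}$ and $\sum_nw_n(x)\widetilde w_n(x')=\delta_{xx'}$.*

*(iii) Put $\zeta_n^\pm=r_n^\pm\rho_n(d,t)/\rho_{n\pm1}(d,t)$, with $\zeta_0^-=\zeta_N^+=0$, and*
$$\mu_n^+=q^{-n}/(dt)+abctq^n,\qquad \mu_n^-=etq^{-n}+abcq^{n-1}/t.$$
*Then $W_n=W_n^t(x)$ satisfies*
$$\sum_\pm(\mu_n^\pm-\lambda_0^e)\,\zeta_n^\pm\,(W_{n\pm1}-W_n)=(\lambda_x^e-\lambda_0^e)\big(\zeta_n^+W_{n+1}+r_n^0W_n+\zeta_n^-W_{n-1}\big).\tag{10}$$
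*The difference equation in $x$ is obtained by exchanging $(n,d)$ with $(x,e)$.*

**Dictionary.** The parameters of [C+] are given by
$$a^2=\alpha\beta q,\quad ab=\gamma q,\quad ac=\alpha q,\quad ad=\beta\delta q,\quad t=as,\quad G_i=\nu_1\cdots\nu_i,$$
and likewise with tildes. Their $Z$ is $a$ times ours. Thus (7) is their solution $\tilde\alpha=\alpha$, $\tilde\delta=\alpha/(\beta\delta)$, and the first formula in (9) is their Proposition 5.2.

## 3. Symbols

Put $z^*=1/(qz)$ and $\phi^*(z)=\phi(z^*)$. Let
$$E=\{z_i,\,z_i^*:0\le i<N\},\qquad F=\{\epsilon:q\epsilon^2=1\},\qquad S=E\cup F.$$
Thus $z_i^*=1/z_{i+1}$, and $F$ consists of the two fixed points of $*$. By genericity:

* $S$ has $2N+2$ points, and $p$ has no zero on $S$;
* $K$ is finite and nonzero on $E$;
* $X$ takes distinct values on $\{z_0,\dots,z_N\}\cup F$.

For a function $\phi$ on $S$, define the tridiagonal matrix $[\phi]$ with *symbol* $\phi$ by
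$$[\phi]_{i,i+1}=(K\phi)(z_i),\qquad[\phi]_{i+1,i}=(K\phi)(z_i^*),\qquad[\phi]_{ii}=\sum_{\epsilon\in F}\frac{\kappa_\epsilon\,\phi(\epsilon)}{X(z_i)-X(\epsilon)},$$
where $\kappa_\epsilon=-(1-a\epsilon)(1-b\epsilon)/(2\epsilon)\neq0$.

A *gauge* is a function $g$ on $S$ with $gg^*=1$ and $g|_F=1$. Gauges correspond to the matrices $G$ through $g(z_i)=G_i/G_{i+1}$, and $G[\phi]G^{-1}=[g\phi]$.

**Lemma 1.**

*(a) $L_{c,d}=[p]$ for all $c,d$.*

*(b) $Z[\phi]-[X\phi]$ and $[\phi]Z-[X^*\phi]$ are scalar matrices.*

*(c) If $N\ge3$ and $[\phi]=h_0I+h_1Z$, then $\phi=0$ and $h_0=h_1=0$.*

*Proof.* (a) Only the diagonal needs checking. The function $1+abcd/q-(Kp)(z)-(Kp)(1/z)$ is invariant under $z\mapsto1/z$, so it is rational in $X$. It vanishes at $z=0$, that is, at $X=\infty$. Its poles in $z$ are simple, so there is none at $z=\pm1$, where $X'=0$. The only other possible poles are at $X=X(\epsilon)$, with residue $-X'(\epsilon)\operatorname{Res}_\epsilon(Kp)=\kappa_\epsilon p(\epsilon)$. So $[p]_{ii}$ is its partial fraction expansion evaluated at $z_i$.

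(b) Off the diagonal, use $X(z_{i+1})=X(z_i^*)$. On the diagonal, both differences equal $\sum_\epsilon\kappa_\epsilon\phi(\epsilon)$.

(c) The off-diagonal entries give $\phi|_E=0$. The rational function $h_0+h_1\xi-\sum_\epsilon\kappa_\epsilon\phi(\epsilon)/(\xi-X(\epsilon))$ has a numerator of degree at most 3 and has $N+1\ge4$ zeros. So all its coefficients vanish. ∎

Let $\mathcal L=\operatorname{span}(1,X,X^*)=\operatorname{span}(z^{-1},1,z)$.

**Lemma 2** ([NT]). *Let $N\ge3$, and let $U=[\phi]$ be irreducible and form a Leonard pair with $Z$. A tridiagonal matrix $H$ is also tridiagonal in a standard eigenbasis of $U$ if and only if $H=h_0I+h_1Z+[\ell\phi]$ for some $h_0,h_1\in\mathbb C$ and $\ell\in\mathcal L$.*

*Proof.* By Lemma 1(b), these matrices are the linear combinations of $I,Z,U,ZU,UZ$, so they are tridiagonal in both bases. By Lemma 1(c), they form a space of dimension 5.

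Let $y_0,\dots,y_N$ be the standard eigenbasis, and let $H$ be tridiagonal in both bases. The pair $(Hy_0,Hy_1)$ has $2+3$ coordinates. So it suffices to show that $Hy_0=Hy_1=0$ forces $H=0$.

Such an $H$ kills $y_0$ and $Zy_0$. Also $y^0H=0$, where $y^0$ is the row vector dual to $y_0$. Both $y_0$ and $y^0$ are cyclic for the diagonal matrix $Z$, so they have no zero entry. Row 0 of $H$ has at most two nonzero entries and kills $y_0$ and $Zy_0$, so it is zero. Column 0 then has at most one nonzero entry and is killed by $y^0$, so it is zero. Repeat with row 1, column 1, and so on. ∎

In (6) we have $V=[p]$ and $\widetilde V=[g\tilde p]$, where $\tilde p=(1-\tilde cz)(1-\tilde dz)$. The two lemmas give the following.

**Criterion.** *For $N\ge3$, the triple (6) is a trio if and only if there are $\ell,m\in\mathcal L$ with*
$$X^*g\tilde p=\ell p,\qquad Xp=m\,g\tilde p\qquad\text{on }S.\tag{11}$$

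The "if" direction uses only Lemma 1(a),(b), so it holds for every $N$.

Suppose (11) holds, and write $\ell=\ell_-z^{-1}+\ell_0+\ell_+z$. Then $\widetilde VZ$ differs from $[\ell p]$ by a scalar, and in the basis $(P_n^d)$
$$\frac{(\widetilde VZ)_{n\pm1,n}}{Z_{n\pm1,n}}=\frac{[\ell p]_{n\pm1,n}}{Z_{n\pm1,n}}=\ell_\mp\,q^{-n}+\ell_\pm\,abcd\,q^{n-1}.\tag{12}$$
Indeed, the last equality is linear in $\ell$. For $\ell=1,X,X^*$ the matrix $[\ell p]$ is $V,ZV,VZ$ plus a scalar, and both sides equal $0,\lambda_n^d,\lambda_{n\pm1}^d$ respectively.

## 4. Proof of Theorem A

Put $u=1-tz$, $v=1-z/t$, $f=1-dz$ and $\tilde f=1-\tilde dz$. Then
$$X=uv/z,\qquad X^*=qz\,u^*v^*.$$
The relabelling $t\leftrightarrow1/t$ exchanges $u$ and $v$. We write $\propto$ for equality up to a nonzero constant.

### Existence

Take
$$\tilde c=c,\qquad\tilde d=e,\qquad\ell=-e\,uv^*,\qquad m=-d\,u^*v.\tag{13}$$
Then $\tilde f=-ezf^*$. After cancelling $1-cz$, the equations (11) become
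$$v^*R=0,\qquad vR=0,\qquad\text{where }R=uf-qz^2u^*f^*g.$$
On $F$ we have $R=0$ automatically. On $E$, the functions $v,v^*$ have no common zero, and neither do $u,u^*$. So (11) holds exactly when $u$ has no zero on $E$ and
$$g=\frac{uf}{qz^2u^*f^*}=\frac et\cdot\frac{(1-tz)(1-dz)}{(1-qz/t)(1-ez)}\qquad\text{on }E.$$
The first expression shows that $gg^*=1$, and the second shows that $g$ is the gauge of (7). The condition on $u$ says that $(at,aq/t)_N\ne0$. This proves existence. It also shows that **(11) and (13) together force (7)**.

Here $\ell_-=1/(dt)$ and $\ell_+=et$, so the ratios (12) are the numbers $\mu_n^\pm$ of Theorem B. In the basis $(GP_x^e)$, formula (12) with $(m,e)$ in place of $(\ell,d)$ gives
$$(ZV)_{x,x+1}/Z_{x,x+1}=q^{-x}/(et)+abctq^x.$$
These ratios are nonconstant in $t$, while the eigenvalues do not depend on $t$. So (ND) and (ND′) hold for all but finitely many $t$.

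### Uniqueness

Assume (11) and (ND). It remains to derive (13). From (11) and $gg^*=1$ we get, on $S$,
$$\ell mp=X^*mg\tilde p=XX^*p,\qquad \ell pp^*=g\tilde p\,(Xp)^*=m^*\tilde p\tilde p^*.$$
Hence
$$\ell m=XX^*,\qquad\ell\,pp^*=m^*\tilde p\tilde p^*.\tag{14}$$
These are identities of Laurent polynomials, because the exponents lie in $[-3,3]$ and $|S|\ge8$.

**Step 1: we may assume $\tilde c=c$.** The product $pp^*$ has four distinct zeros and $m^*$ has at most two. So $pp^*$ and $\tilde p\tilde p^*$ share a zero. That is, one of $\tilde c,\tilde d,q/\tilde c,q/\tilde d$ equals $c$ or $d$.

After rescaling $\widetilde V$, we may replace $(\tilde c,\tilde d)$ by $(q/\tilde c,q/\tilde d)$. Indeed, the new quadratic is proportional to $qz^2\tilde p^*$, and this is $\tilde p$ times the gauge that equals $qz^2\tilde p^*/\tilde p$ on $E$. Using also $c\leftrightarrow d$ and $\tilde c\leftrightarrow\tilde d$, we arrange $\tilde c=c$. Now (14) and (11) give
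$$\ell ff^*=m^*\tilde f\tilde f^*\ \text{ identically},\qquad\ell f=X\tilde f=X^*\tilde f\ \text{ on }F.\tag{15}$$

**Step 2: neither $\ell f=X\tilde f$ nor $\ell f=X^*\tilde f$ holds identically.** Otherwise the coefficients of $z^{-1}$ and $z^2$ give $(\ell_-,d\ell_+)=(1,\tilde d)$ or $(q^{-1},q\tilde d)$. By (12), the ratio in (ND) is then $\lambda_n^{\tilde d}$ or $\lambda_{n+1}^{\tilde d}$, which is an eigenvalue of $\widetilde V$.

**Step 3: $\ell$ is proportional to one of $X,\ X^*,\ uv^*,\ u^*v$.** We have $\ell m=q\,uvu^*v^*$, so $\ell$ takes two of the four linear factors. Up to $t\leftrightarrow1/t$, the only other possibility is $\ell\propto uu^*$ and $m\propto vv^*$, with $t^2\ne1$.

In that case $m^*(t)=0\ne\ell(t)$, so (15) gives $f(t)=0$ or $f(t^*)=0$. Thus either
$$d=1/t\ \text{ and }\ \ell f\propto X\cdot zu^*,\qquad\text{or}\qquad d=qt\ \text{ and }\ \ell f\propto X^*\cdot u.$$
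So $\ell f$ equals $Xh$ or $X^*h$ for a polynomial $h$ of degree one. Since $d^2\notin q^{\mathbb Z}$, also $t^2\notin q^{\mathbb Z}$, and $X$ has no zero on $F$. By (15), $h=\tilde f$ at both points of $F$, hence identically. This contradicts Step 2.

**Step 4: conclusion.** In the four remaining cases $m^*\propto\ell$. So $ff^*\propto\tilde f\tilde f^*$, which means $\tilde d=d$ or $\tilde d=e$. On $F$ we then have $\tilde f=f$ or $\tilde f=-ezf$ respectively, so (15) gives
$$\ell|_F=X|_F\ \text{ if }\tilde d=d,\qquad\ell|_F=-ezX|_F\ \text{ if }\tilde d=e.$$

On $F$, the candidates $X,X^*$ both equal $X$, and the candidates $uv^*,u^*v$ both equal $zX$. If $X$ has no zero on $F$, these two restrictions are not proportional, so $\tilde d$ determines which pair of candidates occurs. If $X$ has a zero on $F$, say a zero of $u$, then $u^*\propto u/z$. In that case $u^*v\propto X$ and $uv^*\propto X^*$, so the two pairs coincide up to scalars. In either case $X|_F\neq0$ fixes the scalar, and
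$$\ell\in\{X,\,X^*\}\ \text{ if }\tilde d=d,\qquad\ell\in\{-e\,uv^*,\,-e\,u^*v\}\ \text{ if }\tilde d=e.$$
Step 2 excludes the first alternative. Up to $t\leftrightarrow1/t$, the second is (13), since $m=XX^*/\ell$. ∎

## 5. Proof of Theorem B

We may take $t$ generic.

**Moments.** Let $D=q^{-n}$, $\omega_k=\omega_k(A;B,C,D)$ and $\Sigma=\sum_k\omega_k$. We claim that
$$\sum_{k=0}^n\omega_k\,(q^{-k},Aq^k)_j=\Sigma\cdot\frac{(B,C,D)_j}{(BCD/A)_j}.\tag{16}$$
This is trivial for $j=0$, and both sides vanish for $j>n$. For $1\le j\le n$, let a prime denote the substitution $(A,B,C,D)\mapsto(Aq^2,Bq,Cq,Dq)$, and put $\Gamma=(Aq)_2/(Aq/B,Aq/C,Aq/D)_1$. From (3) and (5),
$$(1-q^{-k})(1-Aq^k)\,\omega_k=-\frac{A}{BCD}\,(B,C,D)_1\,\Gamma\,\omega_{k-1}',\qquad\Sigma=\Big(1-\frac A{BCD}\Big)\Gamma\,\Sigma'.$$
Therefore, for $k\geq1$,
$$(q^{-k},Aq^k)_j\,\frac{\omega_k}{\Sigma}=\frac{(B,C,D)_1}{1-BCD/A}\;(q^{-(k-1)},A'q^{k-1})_{j-1}\,\frac{\omega'_{k-1}}{\Sigma'}.$$
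Summing over $k$ proves (16) by induction on $j$.

**Proof of (i).** Take $A=abct/q$, $B=abcdq^{n-1}$ and $C=at$. Then $BCD/A=ad$, and (5) gives
$$\Sigma=\frac{(abct,\,q^{1-n}/(ad))_n}{(bc,\,q^{1-n}t/d)_n}=\rho_n(d,t).$$
Multiply (16) by $(az,a/z)_j\,q^j/(q,ab,ac,at)_j$ and sum over $j$. By the definition of the $q$-Racah polynomials, the result is the Askey–Wilson connection formula
$$\sum_{k=0}^n\omega_k(A;abcdq^{n-1},at,q^{-n})\,P_k^t=\rho_n(d,t)\,P_n^d.\tag{17}$$
Apply (17) to both $P_n^d$ and $P_x^e$, and use the orthogonality (4) of the $P_k^t$:
$$\frac{\rho_n(d,t)\rho_x(e,t)}{M^t}\langle P_n^d,P_x^e\rangle_t=\sum_k\frac{\omega_k(A;abcdq^{n-1},at,q^{-n})\;\omega_k(A;abceq^{x-1},at,q^{-x})}{\omega_k(A;ab,ac,at)}.$$
The right side is $W_n^t(x)$, term by term. To see this, note that $Aq/(ab)=ct$ and $Aq/(ac)=bt$. So dividing by $(y)_k/(Aq/y)_k$ for $y=ab,ac$ is the same as multiplying by it for $y=ct,bt$. The geometric factors combine to
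$$\Big(\frac q{ad}\cdot\frac q{ae}\cdot a^2\Big)^k=q^k.$$

**Proof of (ii).** The weight $\Omega_i^t$ depends on $t$ only through the factor $(at)_i/\big(t^i(aq/t)_i\big)$. So (7) says that
$$G_i=\Omega_i^e/\Omega_i^t=\Omega_i^{q/t}/\Omega_i^d.$$
By (4),
$$w_n(x)=\frac{\widehat\Omega_x^e}{M^e}\langle G^{-1}P_n^d,P_x^e\rangle_e=\frac{\widehat\Omega_x^e}{M^e}\langle P_n^d,P_x^e\rangle_t,$$
$$\widetilde w_n(x)=\frac{\widehat\Omega_n^d}{M^d}\langle P_n^d,GP_x^e\rangle_d=\frac{\widehat\Omega_n^d}{M^d}\langle P_n^d,P_x^e\rangle_{q/t}.$$
Now (8) gives (9). Biorthogonality holds because the two changes of basis are inverse to each other.

**Proof of (iii).** Take the coordinate of $(\widetilde V-\lambda_0^e)ZP_n^d$ along the eigenvector $GP_x^e$. With matrix entries in the basis $(P_k^d)$, this gives
$$\sum_k(\widetilde VZ-\lambda_0^eZ)_{kn}\,w_k(x)=(\lambda_x^e-\lambda_0^e)\sum_kZ_{kn}\,w_k(x).$$
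Only $k=n-1,n,n+1$ contribute. By (9), we may replace $w_k(x)$ by $W_k^t(x)\,\rho_n(d,t)/\rho_k(d,t)$. The right side is then that of (10).

On the left, $W_{n\pm1}$ has coefficient $(\mu_n^\pm-\lambda_0^e)\zeta_n^\pm$ by (12). The three coefficients on the left sum to zero, as we see by putting $x=0$, where every $W_k^t(0)=1$. This proves (10).

Finally, the series $W_n^t(x)$ is invariant under $(n,d)\leftrightarrow(x,e)$, which gives the difference equation. ∎
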